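\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}

\title{Many $H$-copies in graphs with a forbidden long cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The generalised Tur\'an number $\ex(n,H,F)$ is the largest number of copies of $H$ that an $F$-free graph on $n$ vertices can contain. We determine it exactly, for all large $n$, when $H$ is any connected graph other than a clique and $F$ is a sufficiently long even cycle or path. We do the same for long odd cycles, provided that no block of $H$ is bipartite. In each case the extremal graph is unique and does not depend on $H$.
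\end{abstract}

\section{Introduction}

How many copies of a graph $H$ can an $n$-vertex graph have if it contains no copy of $F$? The answer is denoted by $\ex(n,H,F)$. Its systematic study began with Alon and Shikhelman \cite{AS}, and is surveyed in \cite{GP}. Most results concern particular graphs $H$, and only a few apply to all $H$ at once. One of these is the theorem of Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek \cite{MNNRW} that the Tur\'an graph is extremal whenever $F$ is a large enough clique. Another is due to Letzter \cite{L}, who proved that if $F$ is a tree then $\ex(n,H,F)=\Theta(n^r)$ for an explicit integer $r$. She asked for the asymptotic or exact value. When $F$ is a path, results of this more precise kind were obtained in \cite{GSTZ} for several families of graphs $H$, including paths and cycles.

Forbidden cycles are harder to handle than forbidden trees, since a $C_s$-free graph may have unbounded average degree. Even the order of magnitude of $\ex(n,K_2,C_{2k})$ is unknown unless $k\in\{2,3,5\}$. The problem of counting triangles in $C_5$-free graphs, raised by Bollob\'as and Gy\H{o}ri \cite{BG}, was solved asymptotically only very recently \cite{CGZZ}.

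More is known when longer cycles are counted. Gishboliner and Shapira \cite{GS} found the order of magnitude of $\ex(n,C_r,C_s)$ for all $r\ge4$. Gerbner, Gy\H{o}ri, Methuku and Vizer \cite{GGMV} did so for pairs of even cycles, and found the asymptotics of $\ex(n,C_4,C_{2k})$. Exact results for $C_4$ and certain other complete bipartite graphs appear in \cite{GHL}. Under the stronger assumption that all cycles of length at least $s$ are forbidden, exact results for $C_4$ and $C_5$ appear in \cite{ZGH}. We are not aware of an earlier result that gives even the order of magnitude of $\ex(n,H,C_s)$ for general $H$.

We show that, once an even cycle is long enough, cliques are the only connected graphs that are difficult to count. Put $k=\lceil s/2\rceil$. Let $W_{n,s}$ be obtained by completely joining a clique on $k-1$ vertices to an independent set on $n-k+1$ vertices and then, if $s$ is even, adding one further edge. This graph has no cycle of length $s$ or more.

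\begin{thm}\label{thm:main}
Let $H$ be a connected graph that is not complete. Then there is $s_0=s_0(H)$ such that the following holds for all $s\ge s_0$ and all $n$ that are large enough in terms of $H$ and $s$. If $s$ is even, or if every edge of $H$ lies on an odd cycle, then $W_{n,s}$ is the unique $C_s$-free graph on $n$ vertices with $\ex(n,H,C_s)$ copies of $H$.
\end{thm}

In particular, if $H$ has $h$ vertices, independence number $\alpha$, and $a$ independent sets of size $\alpha$, then
\[
\ex(n,H,C_s)=\left(\frac{a\,(k-1)(k-2)\cdots(k-h+\alpha)}{|\Aut(H)|}+o(1)\right)n^{\alpha}.
\]
For example, Theorem~\ref{thm:main} gives the exact value of $\ex(n,C_r,C_s)$ for every $r\ge4$ and all large $s$ and $n$, unless $r$ is even and $s$ is odd.

The conclusion fails for every clique $H$ with at least two vertices. Indeed, $W_{n,s}$ has $O(n)$ copies of $H$, whereas turning the edges of a dense $h$-uniform hypergraph of girth greater than $s$ into cliques gives superlinearly many. Some assumption is also needed for odd $s$, because a bipartite $H$ has $\Theta(n^h)$ copies in a balanced complete bipartite graph. We will see that $s_0$ must in general be at least exponential in $h$.

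The same proof answers Letzter's question for long paths. Write $P_t$ for the path on $t$ vertices.

\begin{thm}\label{thm:path}
Let $H$ be a connected graph that is not complete. If $t$ is large enough in terms of $H$, and $n$ is large enough in terms of $H$ and $t$, then $W_{n,t-1}$ is the unique $P_t$-free graph on $n$ vertices with $\ex(n,H,P_t)$ copies of $H$.
\end{thm}

Both theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:conc} discusses the cases that remain open.

\section{The proof}\label{sec:proof}

Fix $H$, let $h,\alpha,a$ be as above, and put $m=h-\alpha$. Thus $\alpha\ge2$ and $m\ge1$. An \emph{embedding} is an injective homomorphism from $H$, and $\emb(G)$ is the number of embeddings into $G$. It equals $|\Aut(H)|$ times the number of $H$-copies in $G$. Throughout, $k=\lceil s/2\rceil$, and $W^\circ=W_{n,2k-1}$ is $W_{n,s}$ without its extra edge. The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $H$ and $s$, but not on $n$. We need two definitions.

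\begin{defn}
A graph is \emph{admissible} if it is $C_s$-free and, when $s$ is odd, each of its edges lies on an odd cycle of length at most $h$.
\end{defn}

\begin{defn}
Let $\varphi$ be an embedding into a graph whose vertices are linearly ordered. A vertex $x$ of $H$ is a \emph{source} of $\varphi$ if $\varphi(x)$ precedes $\varphi(y)$ for every neighbour $y$ of $x$.
\end{defn}

The sources form an independent set, and the vertex with the earliest image is one of them. Suppose that every vertex of the host graph has at most $D=O(1)$ later neighbours. We use the following facts repeatedly.
\begin{itemize}
\item Every vertex of $H$ can be reached from a source along a path with increasing image. So $O(1)$ embeddings have a given set of sources with given images. In particular, only $O(n^{\alpha-1})$ embeddings have fewer than $\alpha$ sources.
\item If there are $\alpha$ sources, then they form one of the $a$ maximum independent sets. Each of the other $m$ vertices is therefore adjacent to a source, and has at most $D$ possible images once the images of the sources are known.
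\end{itemize}

We shall prove the following structural statement.

\begin{thm}\label{thm:structure}
Let $H$, $s$ and $n$ satisfy the assumptions of Theorem~\ref{thm:main}. Let $G$ be an admissible graph on $n$ vertices with $\emb(G)\ge\emb(W^\circ)$. Then $G$ is a subgraph of a copy of $W_{n,s}$ whose $k-1$ dominating vertices have degree at least $2n/3$ in $G$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:path}]
Let $G$ be extremal for Theorem~\ref{thm:main}. Deleting the edges that lie in no $H$-copy leaves an admissible graph $G'$ with $\emb(G')\ge\emb(W_{n,s})$. By Theorem~\ref{thm:structure}, $G'\subseteq W_{n,s}$. Every edge of $W_{n,s}$ lies in a $k$-clique, and hence in an $H$-copy, so $G'=W_{n,s}$. Adding any edge to $W_{n,s}$ creates a $C_s$, so $G=G'$.

Now let $G$ be extremal for Theorem~\ref{thm:path}, and put $s=2\lfloor t/2\rfloor=2k$. Note that $W_{n,t-1}$ is $P_t$-free.

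If $t=2k$, then $W_{n,t-1}=W^\circ$ and $G$ is $C_s$-free, so Theorem~\ref{thm:structure} applies. Suppose that the extra edge of $W_{n,s}$ belongs to $G$ and that one of its ends has a neighbour among the dominating vertices. As these vertices have degree at least $2n/3$, the edge extends to a path on $2k$ vertices through all of them, which is impossible. So the extra edge is absent or forms a component of $G$. All $H$-copies in $G$ thus lie in $W^\circ$, and it follows as before that $G=W^\circ$.

If $t=2k+1$, then a component containing a $C_s$ has exactly $s$ vertices. Suppose that there are $j\ge1$ such components, and put $N=n-sj$. If $N$ is large enough for Theorem~\ref{thm:main}, then
\[
\emb(G)\le\emb(W_{N,s})+O(j)\le\emb(W_{n,s})-\Omega(jn^{\alpha-1})+O(j).
\]
Otherwise $\emb(G)=O(n)$. Both contradict extremality, so $G$ is $C_s$-free and Theorem~\ref{thm:main} applies.
\end{proof}

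The proof of Theorem~\ref{thm:structure} has three steps. First we show that, although $G$ may have large average degree, almost all $H$-copies lie in an $O_h(k)$-degenerate subgraph. We then use sources to count the copies in that subgraph, and deduce that $G$ has almost $k$ vertices that are adjacent to almost everything. Finally, we compare $G$ with $W^\circ$ directly.

Several ingredients have earlier origins. The sparsity of small balls in graphs without an even cycle underlies the work of Bondy and Simonovits \cite{BS} and of Verstra\"ete \cite{V}. Our proof of it, which also covers odd cycles, uses a cleaning procedure in the spirit of F\"uredi's delta-system lemma \cite{F}. The ball-growing argument goes back to Awerbuch \cite{A}. Counting copies along a degeneracy ordering is standard, and is used in \cite{L}. Finding about $k$ vertices of very large degree before identifying the whole graph is also the strategy of Cioab\u{a}, Desai and Tait \cite{CDT} for the spectral even cycle problem, which has the same extremal graph.

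\begin{proof}[Proof of Theorem \ref{thm:structure}]
Choose constants
\[
1/n\ll 1/M\ll 1/k\ll 1/L\ll\beta\ll\eps\ll\eta\ll\delta\ll 1/h,
\]
where $M$ is an integer and $L$ is an even integer. The \emph{ball} $B(v,r)$ is the set of vertices at distance at most $r$ from $v$.

\medskip
\noindent\textbf{Step 1: passing to a degenerate subgraph.}

\begin{claim}\label{cl:local}
There is $C=C(h)\ge1$ such that every ball of radius $4h$ in $G$ induces a $Ck$-degenerate graph.
\end{claim}

\begin{proof}
Suppose that some $N$ vertices of $B(v_0,4h)$ span at least $C_0sN$ edges, where $C_0$ is large in terms of $h$. It suffices to find a $C_s$.

For each of these edges $e$, choose a connected subgraph $\Gamma_e$ of $G$ on at most $5h$ vertices that contains $e$ and $v_0$ and, if $s$ is odd, an odd cycle through $e$. After discarding all but a proportion of the edges that depends only on $h$, we may assume the following. There is a graph $\Gamma$ on $q\le5h$ vertices, with a distinguished edge $uv$ and a distinguished vertex $o$, and there are isomorphisms $\varphi_e\colon\Gamma\to\Gamma_e$ that map $uv$ to $e$ and $o$ to $v_0$. By taking a random partition, and losing a further factor of $q^q$, we may also assume that $\varphi_e(x)\in V_x$ for all $e$ and $x$, where $(V_x)_{x\in V(\Gamma)}$ is a partition of $V(G)$. Let $\E_0$ be the set of remaining edges. They all join $V_u$ to $V_v$.

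For $z\in\{u,v\}$, call $x\in V(\Gamma)$ \emph{$z$-fixed} if $\varphi_e(x)=\varphi_f(x)$ whenever $e,f\in\E_0$ have the same end in $V_z$. We would like a non-empty set $\E\subseteq\E_0$ such that, for both choices of $z$ and every $w\in V_z$ incident with $\E$,
\begin{itemize}
\item[(a)] $w$ is in at least $4s$ edges of $\E$;
\item[(b)] if $x$ is not $z$-fixed, then $\varphi_e(x)$ takes any given value for at most a $1/(2q)$ proportion of the edges $e\in\E$ at $w$.
\end{itemize}
Start with $\E=\E_0$. While some $w$ violates (a) or (b), delete all edges at $w$. If it violates (b) for the vertex $x$, also put the edges at $w$ that share the popular value into a bin labelled $(z,x)$. If this process stops with $\E\ne\emptyset$, we have the set we want.

Otherwise, provided that $|\E_0|\ge8sN$, at least half of the edges were deleted because of (b). So one of the at most $2q$ bins, say $(z,x)$, has at least $|\E_0|/(8q^2)$ edges. Replace $\E_0$ by this bin and start again. Each $w$ contributed to the bin at most once, so $x$ has become $z$-fixed, and all vertices that were fixed remain so. There are thus at most $2q$ restarts. As $C_0$ is large, we eventually obtain $\E$.

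Let $\Phi$ be the set of vertices of $\Gamma$ that are both $u$-fixed and $v$-fixed. Then $o\in\Phi$, and $u,v\notin\Phi$ by (a). We next find $z\in\{u,v\}$ and paths $Q_1,Q_2$ in $\Gamma$ from $z$ to a common vertex $p\in\Phi$, such that
\[
V(Q_1)\cap\Phi=\{p\}\qquad\text{and}\qquad e(Q_1)+e(Q_2)\equiv s\pmod 2.
\]
If $s$ is even, let $z=u$ and let $Q_1=Q_2$ be a shortest path from $u$ to $\Phi$. If $s$ is odd, let $O$ be an odd cycle of $\Gamma$ through $uv$. When $O$ meets $\Phi$, let $z=u$, let $Q_1$ follow $O$ from $u$ until it first reaches $\Phi$, and let $Q_2$ be the other arc of $O$. When $O$ misses $\Phi$, take a shortest path $P$ from $O$ to $\Phi$, and choose $z\in\{u,v\}$ different from its first vertex. Then let $Q_1$ and $Q_2$ be the two arcs of $O$ from $z$ to that vertex, each followed by $P$.

The number $\ell=s-e(Q_1)-e(Q_2)$ is even and at least $2$. We build a path $w_0w_1\dots w_{\ell+2}$ in $\E$, starting with any edge $e=w_0w_1$ with $w_1\in V_z$. When the current vertex is in $V_y$, choose an edge $e'$ that leads to a new vertex and satisfies $\varphi_{e'}(x)\ne\varphi_e(x)$ for every $x$ that is not $y$-fixed. The second requirement excludes at most half of the available edges by (b), and the first excludes at most $s$, so (a) guarantees a choice.

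Let $f$ be the last edge. Then $\varphi_f$ and $\varphi_e$ agree on $\Phi$, and they differ at every $x\notin\Phi$. Indeed, if $x$ is not $z$-fixed then this was ensured by the last choice. If $x$ is $z$-fixed, it was ensured by the previous choice, and the last step did not change the image of $x$. Consequently $\varphi_e(Q_2)$ and $\varphi_f(Q_1)$ meet only in the image of $p$. They meet $V_u\cup V_v$ only within $e$ and $f$, respectively. Together with $w_1\dots w_{\ell+1}$, they form a cycle of length $s$.
\end{proof}

The next claim deals with the parts of $G$ in which all balls are small.

\begin{claim}\label{cl:small}
Let $0<\gamma\le1$, and let $G'$ be a subgraph of $G$ in which every ball of radius $h$ has at most $\gamma n$ vertices. Then
\[
\emb(G')\le\left(a\sqrt\gamma\,(Ck)^m+O(n^{-1/2})\right)|G'|\,n^{\alpha-1}.
\]
\end{claim}

\begin{proof}
Choose a vertex $v$ whose ball of radius $h$ in $G'$ is largest, say of size $b$. Let $B_j$ be the ball of radius $jh$ about $v$ in $G'$. As $|B_1|=b$ and $|B_3|\le n$, there is $j\in\{1,2\}$ with $|B_{j+1}|\le\sqrt{n/b}\,|B_j|$.

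Since $H$ is connected, every embedding that meets $B_j$ lies in $B_{j+1}$. By Claim~\ref{cl:local}, we may order $B_{j+1}$ so that each vertex has at most $Ck$ later neighbours. Once one source has been placed, every other source has at most $b$ possible images. So the number of embeddings that meet $B_j$ is at most
\[
|B_{j+1}|\left(a(Ck)^mb^{\alpha-1}+O(b^{\alpha-2})\right)
\le|B_j|\left(a\sqrt\gamma\,(Ck)^mn^{\alpha-1}+O(n^{\alpha-3/2})\right),
\]
where we used $1\le b\le\gamma n$ and $\alpha\ge2$. Delete $B_j$ and repeat until no vertex remains.
\end{proof}

Call $v$ \emph{heavy} if $|B(v,h)|>\eps n$, and let $U$ be the set of vertices at distance at most $h$ from a heavy vertex. An embedding that does not lie in $U$ uses no heavy vertex. By Claim~\ref{cl:small}, there are at most
\begin{equation}\label{eq:light}
2a\sqrt\eps\,(Ck)^mn^\alpha
\end{equation}
such embeddings. On the other hand, by mapping a maximum independent set of $H$ outside the clique of $W^\circ$ and the other vertices into it, we see that
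\begin{equation}\label{eq:lower}
\emb(G)\ge\emb(W^\circ)\ge(a-\eta)k^mn^\alpha.
\end{equation}
In particular there is a heavy vertex, so $|U|>\eps n$.

Take a maximal set of heavy vertices whose balls of radius $h$ are disjoint. It has at most $1/\eps$ elements, and every vertex of $U$ is within distance $3h$ of one of them. Hence the edges of $G[U]$ are covered by at most $1/\eps$ balls of radius $4h$. By Claim~\ref{cl:local}, $G[U]$ is $D$-degenerate, where $D=\lceil 2Ck/\eps\rceil$. Fix an ordering of $U$ in which each vertex has at most $D$ later neighbours.

\medskip
\noindent\textbf{Step 2: finding the vertices of large degree.}

The \emph{in-degree} of a vertex of $U$ is its number of earlier neighbours in $U$. The in-degrees sum to at most $Dn$. List $U$ by decreasing in-degree. Let $S_0$ consist of the first $M$ vertices of the list, and obtain $S_{i+1}$ from $S_i$ by adding the next $2s(L+1)4^{|S_i|}$ vertices. For some $i<D$, the in-degrees in $S_{i+1}\setminus S_i$ sum to at most $n$. Put $S=S_i$. Then $|S|=O(1)$, and
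\begin{itemize}
\item[(S1)] each vertex of $U\setminus S$ has in-degree at most $Dn/M$;
\item[(S2)] any set of at most $2s(L+1)4^{|S|}$ vertices of $U\setminus S$ has total in-degree at most $n$.
\end{itemize}
The \emph{type} of a vertex of $U\setminus S$ is its neighbourhood in $S$. The vertex is \emph{rich} if its type has at least $\beta k$ elements. Let $X$ be the set of vertices of $U\setminus S$ whose type has fewer than $k+h$ elements.

\begin{claim}\label{cl:types}
The following statements hold.
\begin{itemize}
\item[\rm(i)] $|U\setminus X|=O(1)$.
\item[\rm(ii)] At most $(2L+2)n$ edges of $G[U\setminus S]$ have a rich end.
\end{itemize}
\end{claim}

\begin{proof}
Note first that if $|A|>h$ and the vertices of $A$ have a common neighbour $b$, then two vertices of $A$ are joined by a path $Q$ with $e(Q)\le h$ and $e(Q)\equiv s\pmod2$. For even $s$, take a path of length two through $b$. For odd $s$, take an odd cycle of length at most $h$ through an edge $bx$ with $x\in A$, and replace that edge by $bx'$, where $x'\in A$ is not on the cycle.

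Suppose that $2s$ vertices have the same type $A$, where $|A|\ge k+h$. Then $Q$ can be completed to a $C_s$ by alternating between these vertices and unused vertices of $A$. So fewer than $2s\cdot2^{|S|}$ vertices of $U\setminus S$ lie outside $X$, which proves (i).

For (ii), take a maximal family of vertex-disjoint paths of length $L$ in $G[U\setminus S]$ with both ends rich. Suppose that it has at least $2s\cdot4^{|S|}$ members. Then there are types $A$ and $A'$ such that $2s$ of the paths start at a vertex of type $A$ and end at a vertex of type $A'$. Take $Q$ for the set $A$, discard the at most $h+1$ paths that meet $Q$, and write
\[
s-e(Q)=2j(L+2)+2i,\qquad j\ge0,\quad 1\le i\le L+2.
\]
Starting at one end of $Q$, do the following $j$ times: go through an unused path to a new vertex of $A'$, and return through another unused path to a new vertex of $A$. Then make $i$ steps of length two within $A$, each through the first vertex of an unused path, with the last step ending at the other end of $Q$. There are enough paths because $2j+i+h+1\le2s$. There are enough vertices in $A$ and $A'$ because
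\[
2j+i+h+1\le 2k/L+L+h+3\le\beta k.
\]
This gives a $C_s$, a contradiction.

By (S2), the paths of the family therefore meet at most $n+O(1)\le2n$ edges of $G[U]$. Suppose that more than $2Ln$ other edges of $G[U\setminus S]$ have a rich end. Put each rich vertex on the left with probability $1/2$, and all remaining vertices on the right. For some outcome, more than $Ln$ of these edges cross. The crossing edges then contain a subgraph of minimum degree at least $L$, and hence a path of length $L$ that starts on the left. As $L$ is even, both ends of this path are rich, contradicting maximality.
\end{proof}

For a maximum independent set $I$ of $H$, say that an embedding is \emph{$I$-plain} if it maps $I$ into $X$ and all other vertices into $S$. It is \emph{plain} if it is $I$-plain for some $I$.

\begin{claim}\label{cl:plain}
All but at most $\eta k^mn^\alpha$ embeddings into $G$ are plain.
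\end{claim}

\begin{proof}
We have bounded the embeddings that do not lie in $U$ in \eqref{eq:light}. By Claim~\ref{cl:types}(i), all but $O(n^{\alpha-1})$ of the others have $\alpha$ sources, all mapped into $X$. Among these we discard three kinds of embeddings $\varphi$.

\emph{The image of $\varphi$ avoids $S$.} The closed neighbourhoods of the sources cover the connected graph $H$. So there are distinct sources $x,x'$, with neighbours $y,y'$ respectively, such that $y$ and $y'$ are equal or adjacent. By symmetry, assume that $\varphi(y')$ does not precede $\varphi(y)$. Given $\varphi(x)$, there are at most $D(D+1)$ choices for $\varphi(y')$, and then at most $Dn/M$ choices for $\varphi(x')$ by (S1). So there are at most $2ah^2D^{m+3}n^\alpha/M$ such embeddings.

\emph{Some edge $yy'$ of $H$ has $\varphi(y')\in S$, while $\varphi(y)$ is outside $S$ and is not rich.} Here $y'$ is not a source. Choosing its image last shows that there are at most $ah^2\beta kD^{m-1}n^\alpha$ such embeddings.

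\emph{Some edge of $H$ at a source is mapped to an edge of $G[U\setminus S]$ with a rich end.} Choosing the image of this edge first, and using Claim~\ref{cl:types}(ii), shows that there are at most $ah^2(2L+2)D^{m-1}n^\alpha$ such embeddings.

As $D\le3Ck/\eps$, our choice of constants makes the total discarded so far at most $\eta k^mn^\alpha$. Suppose that a remaining embedding $\varphi$ is not plain. Then it maps a non-source outside $S$. This vertex is adjacent to a source, so its component in $H-\varphi^{-1}(S)$ has at least two vertices. Since $H$ is connected and $\varphi$ is not of the first kind, some vertex $y$ of this component has a neighbour that is mapped into $S$. Since $\varphi$ is not of the second kind, $\varphi(y)$ is rich. But $y$ is either adjacent to a source, or is a source with a neighbour in the component. So $\varphi$ is of the third kind, a contradiction.
\end{proof}

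Let $K$ be the set of vertices of degree at least $2n/3$ in $G$. Any two of them have at least $n/3$ common neighbours.

\begin{claim}\label{cl:hubs}
We have $\sum_{v\in K}\deg(v)\ge(1-\delta)kn$ and $(1-\delta)k\le|K|\le k-1$. If $s$ is odd, then $K$ spans an edge.
\end{claim}

\begin{proof}
Some maximum independent set of $H$ contains two vertices with a common neighbour. To see this, take any maximum independent set $I$. If it has no such pair, then the closed neighbourhoods of its vertices partition $V(H)$. By connectivity there is an edge $yy'$ with $y\in N(x)$ and $y'\in N(x')$ for distinct $x,x'\in I$. Replacing $x$ by $y$ gives a set of the required kind. Fix such a set $I$.

For each maximum independent set $I'$, the number of $I'$-plain embeddings is at most $(k+h)^mn^\alpha\le(1+\eta/a)k^mn^\alpha$. By \eqref{eq:lower} and Claim~\ref{cl:plain}, at least $(1-3\eta)k^mn^\alpha$ embeddings are therefore $I$-plain.

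For $v\in S$, let $p(v)=|N(v)\cap X|/n$. By first choosing the image of the common neighbour, we see that there are at most $(k+h)^{m-1}n^\alpha\sum_vp(v)^2$ embeddings that are $I$-plain. Combining this with the definition of $X$ gives
\[
(1-4\eta)k\le\sum_{v\in S}p(v)^2\le\sum_{v\in S}p(v)\le k+h\le(1+\eta)k.
\]
It follows that
\begin{equation}\label{eq:low}
\sum_{v:\,p(v)<2/3}p(v)\le3\sum_{v\in S}p(v)\bigl(1-p(v)\bigr)\le15\eta k.
\end{equation}
Every vertex with $p(v)\ge2/3$ is in $K$, so the degrees in $K$ sum to at least $(1-19\eta)kn$. This proves both lower bounds.

By \eqref{eq:low}, at most $15m\eta k(k+h)^{m-1}n^\alpha$ of the $I$-plain embeddings map some vertex of $H-I$ outside $K$. So some embedding maps all of $H-I$ into $K$. If $s$ is odd, then $H$ is not bipartite, so $H-I$ has an edge, and hence so does $G[K]$.

Finally, suppose that $|K|\ge k$. Arrange $k$ of its vertices cyclically and join consecutive ones through distinct new common neighbours, using an edge of $G[K]$ for one pair if $s$ is odd. This gives a $C_s$, a contradiction.
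\end{proof}

\medskip
\noindent\textbf{Step 3: the exact structure.}

Write $|K|=k-g$, so that $1\le g\le\delta k$. Let $R_0$ be the set of vertices outside $K$ with at least $6g$ neighbours in $K$. Let $Z$ be the set of vertices outside $K$ with at least $3g$ neighbours in $R_0$, and let $Y=V(G)\setminus(K\cup R_0\cup Z)$. By Claim~\ref{cl:hubs},
\[
(1-\delta)kn\le k(n-|Y|)+6g|Y|,
\]
so $|Y|\le2\delta n$.

\begin{claim}\label{cl:paths}
The graph $G-K$ has no family of vertex-disjoint non-trivial paths with all ends in $R_0$ and total length $2g$. If $s$ is odd and $g=1$, then $R_0$ spans no edge.
\end{claim}

\begin{proof}
Such a family has at most $4g$ ends. Assign to them distinct neighbours in $K$, avoiding the ends of a fixed edge $e$ of $G[K]$ if $s$ is odd. Arrange $K$ cyclically so that the two vertices assigned to each path are consecutive, as are the ends of $e$. Join the former pairs through their paths, and all other consecutive pairs through distinct new common neighbours. The resulting cycle has length $2|K|+2g=2k$. If $s$ is odd, use $e$ in place of the path of length two between its ends, to get length $2k-1$. Either way we have a $C_s$.

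If $g=1$, the same construction with a single edge of $G[R_0]$, and without using $e$, gives a cycle of length $2k-1$. This proves the second statement.
\end{proof}

If $|Z|\ge g$, we could greedily find $g$ disjoint paths of length two with centres in $Z$ and ends in $R_0$. So $|Z|\le g-1$. Add vertices of $R_0$ to $K\cup Z$ to obtain a set $K'$ of size exactly $k-1$, and put $R=R_0\setminus K'$. Then $K'$, $R$ and $Y$ partition $V(G)$, and they have the following properties.
\begin{itemize}
\item Each vertex of $Y$ has fewer than $6g+g+3g=10g$ neighbours outside $Y$.
\item The graph $G[R]$ has maximum degree less than $3g$ and no matching of size $2g$, so it has $O(1)$ edges.
\item If $g=1$, then $K'=K$. Moreover, $G[R]$ then has at most one edge, and has none if $s$ is odd.
\end{itemize}

\begin{claim}\label{cl:Y}
At most $2^{-h-1}k^m|Y|n^{\alpha-1}$ embeddings into $G$ meet $Y$.
\end{claim}

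\begin{proof}
By Claim~\ref{cl:small} with $\gamma=2\delta$, at most $2a\sqrt{\delta}\,(Ck)^m|Y|n^{\alpha-1}$ embeddings lie inside $Y$.

Fix $v_0\in K$. Every vertex outside $Y$ is within distance $4$ of $v_0$, so all other embeddings lie in $B=B(v_0,4h)$. Order $B$ by placing $Y\cap B$ first, in a degeneracy ordering given by Claim~\ref{cl:local}, then $R$, and then $K'$. Each vertex has at most $2Ck$ later neighbours in $B$.

An embedding into $B$ that meets $Y$ has a source mapped into $Y$. So only $O(|Y|n^{\alpha-2})$ of them have fewer than $\alpha$ sources. If there are $\alpha$ sources and the embedding does not lie inside $Y$, then some edge $yy'$ of $H$ has $y$ mapped into $Y$ and $y'$ mapped outside $Y$. The vertex $y'$ is not a source, and if we place it last then it has at most $10g\le10\delta k$ possible images. The number of these embeddings is thus at most
\[
ah^3\cdot10\delta k\,(2Ck)^{m-1}|Y|n^{\alpha-1}.
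\]
The claim follows because $\delta$ is small in terms of $h$.
\end{proof}

Place $W^\circ$ on $V(G)$ so that its dominating vertices are those of $K'$. At least $2^{-h}k^m|Y|n^{\alpha-1}$ embeddings into $W^\circ$ meet $Y$. Indeed, we may map one vertex of a fixed maximum independent set into $Y$, its other vertices into $R$, and the rest of $H$ into $K'$.

Now consider the embeddings that avoid $Y$. Let $\lambda$ count those that are embeddings into $G$ but not into $W^\circ$; these are the ones that use an edge of $G[R]$. Let $\mu$ count those that are embeddings into $W^\circ$ but not into $G$. Since $\emb(G)\ge\emb(W^\circ)$, Claim~\ref{cl:Y} gives
\begin{equation}\label{eq:final}
\lambda\ge\mu+2^{-h-1}k^m|Y|n^{\alpha-1}.
\end{equation}

In an embedding counted by $\lambda$, let $J$ be the set of vertices that are mapped to isolated vertices of $G[R]$. Then $J$ is independent, and it remains so when we add one end of an edge that is mapped into $R$. Hence $|J|\le\alpha-1$. Every vertex outside $J$ has $O(1)$ possible images, so $\lambda=O(n^{\alpha-1})$.

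Suppose that $g\ge2$. A vertex of $K'\setminus K$ has degree less than $2n/3$, and so has at least $n/4$ non-neighbours in $R$. Map an edge of $H$ that leaves a maximum independent set onto one of these non-edges. Complete the embedding into $W^\circ$ by sending that set into $R$ and all other vertices into $K'$. This shows that $\mu=\Omega(n^\alpha)$, contradicting \eqref{eq:final}.

So $g=1$, and $G[R]$ has at most one edge. Choosing the two vertices of $H$ that are mapped to this edge, and then the set $J$, we obtain
\[
\lambda\le h^2\,2^h\,k^{m-1}n^{\alpha-1}<2^{-h-1}k^mn^{\alpha-1}.
\]
By \eqref{eq:final}, $Y$ is empty. Thus $|K|=k-1$, and $G-K$ has at most one edge, and none if $s$ is odd. This is the required structure.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have determined $\ex(n,H,C_s)$ for long cycles in all but two cases, for connected $H$. The first is that of cliques, which includes the classical problem of estimating $\ex(n,K_2,C_{2k})$ and on which we make no progress. The second is that of odd $s$ when $H$ has a bipartite block. If $H$ also has a non-bipartite block, then we do not know the order of magnitude in general. It seems likely to be $\Theta(n^r)$ for an integer $r$, as it is for a forbidden tree.

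We have not tried to optimise $s_0(H)$, but it cannot be subexponential in $|H|$. Let $H$ consist of two copies of $K_{r+1}$ that share one vertex, and let $s=2k$ with $k\ge2r$. Then $W_{n,s}$ admits at most $(1+o(1))r^2(k-1)^{2r-1}n^2$ embeddings. A union of copies of $K_{2k-1}$ that share one vertex is also $C_s$-free, and it admits at least $(1-o(1))\bigl(3(k-1)/2\bigr)^{2r-2}n^2$ embeddings. So $W_{n,s}$ is not extremal when $2r\le k\le(9/4)^{r-1}/r^2$. This example relies on a cut vertex, and it would be interesting to know whether a linear bound on $s_0(H)$ holds for $2$-connected graphs $H$.

Finally, for forbidden trees other than paths, Letzter's question is not addressed here. For recent progress on the case where $H$ is a clique, see \cite{CT}.

\end{document}
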